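\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Isoperimetric and Wente Inequalities for Matrices]{Isoperimetric and Wente Inequalities for Matrices and the Ground State of the Myers Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B47, 47B10, 15A45, 81T75}

\begin{abstract}
We prove two isoperimetric inequalities for Hermitian matrices. The first bounds $|\Tr(X_1[X_2,X_3])|^2$ by the product of the trace norms of the three commutators, with a constant independent of the size of the matrices. It extends to any odd number of matrices, and it gives a Wente inequality for the Toeplitz operators of an arbitrary finite rank projection. The second uses Hilbert--Schmidt norms, and we find its sharp constant and all extremals in every size. Equivalently, the irreducible fuzzy sphere is the ground state of the Myers potential, and is unique up to symmetries. We also show that every stable critical point of this potential comes from a representation of $\mathfrak{su}(2)$.
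\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

The signed volume enclosed by a smooth map $x=(x_1,x_2,x_3)$ from the sphere $S^2$ to $\R^3$ is $\int x_1\,dx_2\wedge dx_3$. The isoperimetric inequality bounds it by a constant times the power $3/2$ of the area, and round spheres are extremal. One consequence is Wente's inequality \cite{W1},
\begin{equation}\label{e:wente}
\Big|\int_{S^2}x_1\,dx_2\wedge dx_3\Big|\leq C\prod_{j=1}^3\|\nabla x_j\|_{L^2(S^2)},
\end{equation}
which can also be derived from the Hardy space estimate for Jacobians in \cite{CLMS}. Our aim is to prove such inequalities when functions are replaced by matrices, integrals by traces, and Jacobians by commutators.

This way of discretizing a surface goes back to Hoppe \cite{H}; see also Madore \cite{Ma}. For a triple $X=(X_1,X_2,X_3)$ of Hermitian $N\times N$ matrices, $N\geq2$, the volume and the energy are the real numbers
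$$
V(X)=-i\Tr\big(X_1[X_2,X_3]\big),\qquad E(X)=\sum_{j<l}\|[X_j,X_l]\|_2^2 .
$$
Here $\|\cdot\|_p$ is the Schatten norm, and the trace is not normalized. We call a Hermitian triple $J$ a \emph{spin triple} if $[J_1,J_2]=iJ_3$, $[J_2,J_3]=iJ_1$ and $[J_3,J_1]=iJ_2$. Up to unitary conjugation there is one irreducible spin triple of size $N$. It is called the \emph{fuzzy sphere}, and it satisfies
$$
\Tr J_1^2=\Tr J_2^2=\Tr J_3^2=\tau_N:=\frac{N(N^2-1)}{12}.
$$

In \cite{My}, Myers showed that $N$ D0-branes in a constant background field are governed, after rescaling, by the case $m=0$ of the potential
\begin{equation}\label{e:S}
S_m(X)=\frac12E(X)-2V(X)+\frac m2\sum_{j=1}^3\Tr X_j^2 .
\end{equation}
He observed that spin triples are critical points of $S_0$, and that the irreducible one has lower potential than the reducible ones and the commuting triples. On this basis he proposed it as the ground state. The same functional was derived by Alekseev, Recknagel and Schomerus \cite{ARS}, and it is also known as the Yang--Mills--Chern--Simons matrix model.

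In \cite{JMWY}, Jatkar, Mandal, Wadia and Yogendran studied the fluctuations around spin triples and the decay of the reducible ones. Austing and Wheater \cite{AW} studied the convergence of the associated matrix integrals, and Azuma, Bal, Nagao and Nishimura \cite{ABNN} examined the model numerically. To identify the ground state, however, one must compare the fuzzy sphere with all triples, and this amounts to a sharp isoperimetric inequality. We know of no earlier proof of that inequality for general $N$, nor of an isoperimetric bound for $V$ that is uniform in $N$. The quantum Sobolev inequalities of Lafleche \cite{La} are uniform in the Planck constant, but they concern a different quantity, namely the commutators of one operator with the fixed position and momentum operators.

Our first result is the uniform inequality. It holds for any odd number of matrices. Let
$$
\mathcal V(X_1,\dots,X_n)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\Tr\big(X_{\pi(1)}\cdots X_{\pi(n)}\big),
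$$
so that $\mathcal V=3iV$ when $n=3$. For even $n$ this sum vanishes, by cyclicity of the trace.

\begin{theorem}\label{t:iso}
Let $n=2k+1$ with $k\geq1$. There is a constant $C_n$ such that, for every $N$ and all Hermitian $N\times N$ matrices $X_1,\dots,X_n$,
$$
|\mathcal V(X_1,\dots,X_n)|\leq C_n\Big(\sum_{j<l}\|[X_j,X_l]\|_k\Big)^{n/2}.
$$
\end{theorem}

For three matrices this takes the form of the Loomis--Whitney inequality \cite{LW}.

\begin{cor}\label{c:LW}
There is an absolute constant $C$ such that every Hermitian triple satisfies
$$
V(X)^2\leq C\,\|[X_1,X_2]\|_1\,\|[X_2,X_3]\|_1\,\|[X_3,X_1]\|_1 .
$$
No such constant exists if $\|\cdot\|_1$ is replaced by $\|\cdot\|_p$ with $p>1$.
\end{cor}

We next consider the potential \eqref{e:S}. A critical point is \emph{stable} if the Hessian there is positive semidefinite. For $0\leq m<1/2$ put
$$
\alpha=\alpha(m)=\frac{1+\sqrt{1-2m}}2 .
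$$
The following is a matrix analogue of the theorem of Barbosa and do Carmo \cite{BC} that stable closed surfaces of constant mean curvature are round.

\begin{theorem}\label{t:stable}
Let $X$ be a stable critical point of $S_m$.
\begin{itemize}
\item[(i)] If $0<m<1/2$, then $X=\alpha J$ for a spin triple $J$.
\item[(ii)] If $m=0$, then $X=J+Y$, where $J$ is a spin triple and $Y_1,Y_2,Y_3$ commute with each other and with $J_1,J_2,J_3$.
\end{itemize}
\end{theorem}

Together, Theorems \ref{t:iso} and \ref{t:stable} confirm the proposal of Myers.

\begin{theorem}\label{t:ground}
Let $N\geq2$ and $0\leq m<4/9$. Then
$$
\min_X S_m(X)=-\tfrac12\alpha^3(3\alpha-2)\,\tau_N .
$$
In particular, $\min S_0=-N(N^2-1)/24$. For $m>0$ the minimizers are exactly the triples $\alpha J$ with $J$ an irreducible spin triple. For $m=0$ they are exactly the triples $(J_j+c_jI)_{j=1}^3$ with $J$ an irreducible spin triple and $c_j\in\R$.
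\end{theorem}

\begin{cor}\label{c:sharp}
Every Hermitian triple of size $N\geq2$ satisfies
$$
V(X)^2\leq\sqrt{\frac{N(N^2-1)}{12}}\;\|[X_1,X_2]\|_2\,\|[X_2,X_3]\|_2\,\|[X_3,X_1]\|_2 .
$$
If $V(X)\neq0$, equality holds if and only if $X_j=t_jJ_j+c_jI$ with $J$ an irreducible spin triple, $t_j\in\R\setminus\{0\}$ and $c_j\in\R$.
\end{cor}

Our last result is a version of \eqref{e:wente} that requires no geometry on the underlying space. We identify a function with the operator of multiplication by it.

\begin{theorem}\label{t:wente}
Let $P$ be an orthogonal projection of finite rank on a space $L^2(\sigma)$. Let $b_1,b_2,b_3\in L^\infty(\sigma)$ be real, and set $T_j=Pb_jP$. Then
$$
\big|\Tr\big(T_1[T_2,T_3]\big)\big|\leq C\prod_{j=1}^3\|[b_j,P]\|_2
$$
with an absolute constant $C$. For the Berezin--Toeplitz quantization of $S^2$ by $N\times N$ matrices and smooth $b_j$, the right side is at most $C'\prod_j\|\nabla b_j\|_{L^2(S^2)}$, with $C'$ independent of $N$.
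\end{theorem}

We do not determine the best constants in Theorems \ref{t:iso} and \ref{t:wente}.

The proofs draw on several known ideas. For Theorem \ref{t:iso} we use the signature of a Dirac matrix in place of the winding number of a surface around a point, as in the work of Berenstein and Dzienkowski \cite{BD} and Loring \cite{Lo}. We write the leading term of its resolvent expansion as a divergence, in the manner of Callias \cite{Ca}, and find that its integral is an exact multiple of $\mathcal V$. Since the signature is an integer, this term is much smaller at most points than its obvious bound. Combining integrality with an average over the point is the idea behind the proof of the isoperimetric inequality by Federer and Fleming \cite{FF}. The variation used for Theorem \ref{t:stable} is modelled on the parallel surfaces in Wente's proof \cite{W2} of the theorem of Barbosa and do Carmo. We evaluate it with a Weitzenb\"ock formula, as is done for Yang--Mills fields in \cite{BL}.

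Section \ref{s:dirac} contains the estimates for the Dirac matrix. Theorem \ref{t:iso} and Corollary \ref{c:LW} are proved in Section \ref{s:iso}. Section \ref{s:myers} treats the Myers potential, and Section \ref{s:wente} treats the Wente inequality. Unless stated otherwise, $C$ is a constant that depends only on $n$ and may change from line to line. The operator norm is written $\|\cdot\|$.

\section{The Dirac Matrix and the Associated Resolvents}\label{s:dirac}

In this section and the next, $n=2k+1$, the matrices $X_1,\dots,X_n$ are Hermitian, and $F_{jl}=[X_j,X_l]$. Theorem \ref{t:iso} is trivial if all $F_{jl}$ vanish, and both of its sides are homogeneous of degree $n$. We therefore assume that
\begin{equation}\label{e:norm}
\sum_{j<l}\|F_{jl}\|_k=\frac12 .
\end{equation}

\subsection{The Dirac Matrix}

Fix Hermitian matrices $\gamma_1,\dots,\gamma_n$ of size $2^k$ such that
$$
\gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}I,\qquad \gamma_1\cdots\gamma_n=\zeta I,\qquad|\zeta|=1 .
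$$
For $n=3$ these are the Pauli matrices. A product of an odd number $r<n$ of distinct $\gamma_j$ anticommutes with any $\gamma_l$ not among them, and so has trace zero. It follows that
\begin{equation}\label{e:gamma}
\Tr(\gamma_{j_0}\gamma_{j_1}\cdots\gamma_{j_{2r}})=
\begin{cases}
0,& 0\leq r<k,\\
2^k\zeta\,\varepsilon_{j_0j_1\dots j_{2k}},& r=k,
\end{cases}
\end{equation}
for arbitrary indices, where $\varepsilon$ is the Levi-Civita symbol.

For $y\in\R^n$ define
$$
D_y=\sum_j\gamma_j\otimes(X_j-y_j),\qquad H_y=\sum_j(X_j-y_j)^2,
$$
and let $\Phi=\frac12\sum_{j,l}\gamma_j\gamma_l\otimes F_{jl}$. We use the same letter for an $N\times N$ matrix $M$ and for $I\otimes M$. Then
\begin{equation}\label{e:square}
D_y^2=H_y+\Phi .
\end{equation}
The matrix $\Phi$ is Hermitian and independent of $y$. Since $\|\gamma_j\gamma_l\|_k=2$, the normalization \eqref{e:norm} gives $\|\Phi\|_k\leq1$.

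For $\lambda>0$ set
$$
R=R(y,\lambda)=(H_y+\lambda^2)^{-1},\qquad K=K(y,\lambda)=R^{1/2}\Phi R^{1/2}.
$$
The Cauchy--Schwarz inequality gives $D_y^2\leq nH_y$, and hence
\begin{equation}\label{e:DR}
\|D_yR^{1/2}\|\leq\sqrt n .
\end{equation}

\subsection{Averages of the Resolvent}

The following lemma is a form of the diamagnetic inequality, and the proof is the usual one by the Trotter formula; compare \cite{Si}.

\begin{lemma}\label{l:heat}
For $t>0$ we have $\int_{\R^n}e^{-tH_y}\,dy\leq(\pi/t)^{n/2}I$. For $s>n/2$ we have
\begin{equation}\label{e:Rs}
\int_{\R^n}R(y,\lambda)^s\,dy\leq C_{n,s}\,\lambda^{n-2s}I .
\end{equation}
\end{lemma}

\begin{proof}
The contractions
$$
P_r(y)=\Big(\prod_{j=1}^ne^{-(t/r)(X_j-y_j)^2}\Big)^r
$$
converge to $e^{-tH_y}$ as $r\to\infty$. Each factor is a Gaussian average of the unitaries $e^{i\xi(X_j-y_j)}$, $\xi\in\R$. Therefore
$$
P_r(y)=\int_{(\R^n)^r}U(\xi)\,e^{-iy\cdot(\xi^1+\dots+\xi^r)}g(\xi)\,d\xi,
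$$
where $U(\xi)$ is unitary and independent of $y$, and $g$ is a Gaussian probability density independent of $X$ and $y$.

For $\delta>0$ the function $h_\delta(\eta)=\int e^{-\delta|y|^2-iy\cdot\eta}\,dy$ is positive. Thus
$$
\Big\|\int_{\R^n}e^{-\delta|y|^2}P_r(y)\,dy\Big\|
\leq\int h_\delta(\xi^1+\dots+\xi^r)g(\xi)\,d\xi
=\int_{\R^n}e^{-(\delta+t)|y|^2}\,dy .
$$
The equality is the same computation with $X=0$ and $U=I$. Let $r\to\infty$ by dominated convergence, and then $\delta\to0$ by monotone convergence. This proves the first assertion. The second follows from
$$
R^s=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t\lambda^2}e^{-tH_y}\,dt .\qedhere
$$
\end{proof}

\subsection{A Scalar Majorant}

For $s>0$ let
$$
\beta_s(y,\lambda)=\Tr\big(|\Phi|^kR^s\big)=\int_{[0,\infty)}(h+\lambda^2)^{-s}\,d\nu_y(h).
$$
Here $\nu_y(\Omega)=\Tr(|\Phi|^k1_\Omega(H_y))$ is a positive measure of total mass at most $1$. In particular,
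\begin{equation}\label{e:beta}
\beta_s\leq\lambda^{-2s},\qquad \beta_s^q\leq\beta_{sq}\quad\text{for }q\geq1 .
\end{equation}
Define
$$
\theta(y,\lambda)=\beta_k^{1-\frac1{2k}}\beta_{2k}^{\frac1{2k}},\qquad
\Theta(y)=\int_0^\infty\theta(y,\lambda)\,d\lambda .
$$

\begin{prop}\label{p:K}
For all $y\in\R^n$ and $\lambda>0$,
$$
\|K^kR^{1/2}\|_1\leq\theta(y,\lambda),\qquad \|K\|^k\leq2k\,\Theta(y).
$$
\end{prop}

\begin{proof}
We use the Lieb--Thirring inequality \cite{LT}, which states that $\Tr\big((BAB)^k\big)\leq\Tr(B^kA^kB^k)$ for positive semidefinite $A,B$ and $k\geq1$. It gives
$$
\big\|R^a|\Phi|^{1/2}\big\|_{2k}^{2k}=\Tr\big((R^a|\Phi|R^a)^k\big)\leq\beta_{2ak},\qquad a>0 .
$$
Write $\Phi=|\Phi|^{1/2}\sgn(\Phi)|\Phi|^{1/2}$. By H\"older's inequality,
$$
\|K\|_k\leq\beta_k^{1/k},\qquad\|KR^{1/2}\|_k\leq(\beta_k\beta_{2k})^{\frac1{2k}} .
$$
Hence $\|K^kR^{1/2}\|_1\leq\|K\|_k^{k-1}\|KR^{1/2}\|_k\leq\theta$.

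H\"older's inequality for $\nu_y$ gives $\beta_{k+1}\leq\beta_k^{1-1/k}\beta_{2k}^{1/k}$. We also have $\lambda^{2k}\beta_{2k}\leq\beta_k$. Consequently
$$
-\partial_\lambda\beta_k=2k\lambda\,\beta_{k+1}\leq2k\,\theta .
$$
Integrating from $\lambda$ to $\infty$ yields $\|K\|^k\leq\beta_k\leq2k\,\Theta(y)$.
\end{proof}

\begin{prop}\label{p:weak}
For every $s>0$,
$$
|\{y\in\R^n:\Theta(y)>s\}|\leq Cs^{-1-\frac1{2k}} .
$$
In particular, $\Theta$ is locally integrable.
\end{prop}

\begin{proof}
Let $q>n/(2k)$. By \eqref{e:Rs}, \eqref{e:beta} and $\Tr|\Phi|^k\leq1$,
$$
\|\beta_k(\cdot,\lambda)\|_{L^q}\leq C_q\lambda^{n/q-2k},\qquad
\|\beta_{2k}(\cdot,\lambda)\|_{L^1}\leq C\lambda^{n-4k}.
$$
Define $p\geq1$ by $\frac1p=(1-\frac1{2k})\frac1q+\frac1{2k}$. As $q$ decreases to $n/(2k)$, the number $n/p$ tends to $2k+\frac1{2k}$. We can therefore fix $q$, depending only on $n$, so that $n/p>2k$.

H\"older's inequality gives $\|\theta(\cdot,\lambda)\|_{L^p}\leq C\lambda^{n/p-n}$, and the exponent exceeds $-1$. By Minkowski's inequality,
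$$
\Big\|\int_0^\ell\theta(\cdot,\lambda)\,d\lambda\Big\|_{L^p}\leq C\ell^{n/p-2k},\qquad\ell>0 .
$$
On the other hand, \eqref{e:beta} gives $\theta\leq\lambda^{-2k-1}$, so $\int_\ell^\infty\theta\,d\lambda\leq\frac12\ell^{-2k}$. Choose $\ell$ with $\ell^{-2k}=s$. Chebyshev's inequality then gives
$$
|\{\Theta>s\}|\leq Cs^{-p}\ell^{\,n-2kp}=C\ell^{\,n}=Cs^{-1-\frac1{2k}} .\qedhere
$$
\end{proof}

\section{The Uniform Isoperimetric Inequality}\label{s:iso}

Consider the terms
$$
W_r(y,\lambda)=\Tr\big(D_yR^{1/2}K^rR^{1/2}\big)=\Tr\big(D_yR(\Phi R)^r\big).
$$
By \eqref{e:gamma}, $W_r=0$ for $0\leq r<k$. By \eqref{e:DR} and Proposition \ref{p:K}, $|W_k|\leq\sqrt n\,\theta$. Thus the function
$$
w(y)=\int_0^\infty W_k(y,\lambda)\,d\lambda
$$
is defined almost everywhere, and
\begin{equation}\label{e:w}
|w|\leq\sqrt n\,\Theta .
\end{equation}
We first bound the integral of $|w|$, and then compute the integral of $w$.

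\subsection{The Gain from Integrality}

\begin{prop}\label{p:L1}
We have $\int_{\R^n}|w(y)|\,dy\leq C$.
\end{prop}

\begin{proof}
The signature $\sig D_y=\Tr\sgn(D_y)$, with $\sgn0=0$, is an integer. By the spectral theorem,
\begin{equation}\label{e:sig}
\frac\pi2\sig D_y=\int_0^\infty\Tr\big(D_y(D_y^2+\lambda^2)^{-1}\big)\,d\lambda .
\end{equation}

Suppose that $2k\,\Theta(y)\leq2^{-k}$. Then $\|K\|\leq1/2$ for every $\lambda>0$, by Proposition \ref{p:K}. From \eqref{e:square},
\begin{align*}
(D_y^2+\lambda^2)^{-1}&=R^{1/2}(1+K)^{-1}R^{1/2}\\
&=\sum_{r=0}^kR^{1/2}(-K)^rR^{1/2}+R^{1/2}(1+K)^{-1}(-K)^{k+1}R^{1/2}.
\end{align*}
Multiply by $D_y$ and take the trace. The terms with $r<k$ vanish. The last term contributes, in absolute value, at most
$$
\|D_yR^{1/2}\|\,\|(1+K)^{-1}K\|\,\|K^kR^{1/2}\|_1\leq C\,\Theta(y)^{1/k}\,\theta(y,\lambda).
$$
Integrating in $\lambda$ and using \eqref{e:sig}, we obtain
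\begin{equation}\label{e:approx}
\Big|\frac\pi2\sig D_y-(-1)^kw(y)\Big|\leq C\,\Theta(y)^{1+1/k}.
\end{equation}

By \eqref{e:w} and \eqref{e:approx}, there is $c_n>0$ such that $\Theta(y)\leq c_n$ implies $|\sig D_y|<1$. For such $y$ the signature is zero, and \eqref{e:approx} gives $|w(y)|\leq C\,\Theta(y)^{1+1/k}$. Using \eqref{e:w} at the remaining points, we conclude that
$$
|w|\leq C\min\big(\Theta,\Theta^{1+1/k}\big)\quad\text{almost everywhere.}
$$
Proposition \ref{p:weak} now gives
$$
\int_{\R^n}|w|\,dy\leq C\int_0^1s^{\frac1k}\,s^{-1-\frac1{2k}}\,ds+C\int_1^\infty s^{-1-\frac1{2k}}\,ds\leq C .\qedhere
$$
\end{proof}

\subsection{The Volume as an Integral}

\begin{prop}\label{p:flux}
Let $\omega_n$ be the volume of the unit ball of $\R^n$, and let $I_k=\int_0^\infty(1+\lambda^2)^{-k-1}\,d\lambda$. Then
$$
\int_{\R^n}w(y)\,dy=2^k\zeta\,\omega_nI_k\,\mathcal V(X_1,\dots,X_n).
$$
\end{prop}

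\begin{proof}
In this proof all traces are taken over $\mathbb C^N$, and repeated indices are summed. By \eqref{e:gamma} and cyclicity of the trace,
$$
W_k=\zeta\,\varepsilon_{jj_1\dots j_{2k}}\Tr\big(R(X_j-y_j)\,RF_{j_1j_2}\cdots RF_{j_{2k-1}j_{2k}}\big).
$$
Define a vector field $G$ by
$$
G_j(y,\lambda)=\varepsilon_{jj_1\dots j_{2k}}\Tr\big(RF_{j_1j_2}\cdots RF_{j_{2k-1}j_{2k}}\big).
$$
We have $\partial_{y_j}R=2R(X_j-y_j)R$. Differentiating $G_j$ produces $k$ terms. They are equal, because a cyclic permutation of the pairs of indices is even. Hence
\begin{equation}\label{e:div}
W_k=\frac{\zeta}{2k}\,\dv_yG .
\end{equation}

Put $u=|y|^2+\lambda^2$. For large $|y|$, the Neumann series gives
$$
R=u^{-1}\big(I+2u^{-1}y_lX_l+O(u^{-1})\big).
$$
Here and in the rest of this proof, the implied constants may depend on $X$ and $N$, but not on $y$ or $\lambda$. It follows that
$$
G_j=u^{-k}g_j+2k\,u^{-k-1}M_{jl}\,y_l+O(u^{-k-1}),
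$$
where $g$ is a constant vector and
$$
M_{jl}=\varepsilon_{jj_1\dots j_{2k}}\Tr\big(X_lF_{j_1j_2}\cdots F_{j_{2k-1}j_{2k}}\big).
$$
Expanding the commutators shows that $M_{jj}=2^k\mathcal V$.

The function $u$ is constant on the sphere $|y|=\rho$. So the term $u^{-k}g$ has no flux through this sphere, and the flux of $G$ equals
$$
(\rho^2+\lambda^2)^{-k-1}\big(2k\,\omega_n\rho^n\,2^k\mathcal V+O(\rho^{n-1})\big).
$$
Fubini's theorem applies to $W_k$ on $\{|y|<\rho\}\times(0,\infty)$, since $\Theta$ is locally integrable. Also $\int_0^\infty(\rho^2+\lambda^2)^{-k-1}\,d\lambda=I_k\rho^{-n}$. Thus \eqref{e:div} and the divergence theorem give
$$
\int_{|y|<\rho}w(y)\,dy=2^k\zeta\,\omega_nI_k\,\mathcal V+O(\rho^{-1}).
$$
Since $w$ is integrable by Proposition \ref{p:L1}, we may let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
Under the normalization \eqref{e:norm}, Propositions \ref{p:L1} and \ref{p:flux} give $|\mathcal V|\leq C$. The general case follows by homogeneity.
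\end{proof}

\begin{proof}[Proof of Corollary \ref{c:LW}]
The quantity $V$ is invariant under cyclic permutations of the triple, so it vanishes if one of the three commutators does. Otherwise, replace $X_j$ by $t_jX_j$ with $t_j>0$. This multiplies both sides of the inequality by $(t_1t_2t_3)^2$, and we can choose the $t_j$ so that all three commutators have trace norm $1$. The inequality is then Theorem \ref{t:iso} with $n=3$.

For the fuzzy sphere, $V(J)^2=\tau_N^2$ is comparable to $N^6$, whereas $\|J_j\|_p\leq N^{1+1/p}$. This rules out every $p>1$.
\end{proof}

\section{Critical Points and Minimizers of the Myers Potential}\label{s:myers}

\subsection{The Second Variation}

It is convenient to pass to the skew-Hermitian matrices $A_j=-iX_j$. On $\mathfrak g=\mathfrak u(N)$ we use the inner product $\langle a,b\rangle=-\Tr(ab)$, for which the form $\langle a,[b,c]\rangle$ is alternating. The inner product and norm on $\mathfrak g^3$ are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$. For $A,B\in\mathfrak g^3$ define
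$$
(A\times B)_h=\sum_{j,l}\varepsilon_{hjl}[A_j,B_l].
$$
The trilinear form $\langle A\times B,B'\rangle$ is symmetric in its three arguments.

Fix $A$ and put
$$
F=\tfrac12A\times A=\big([A_2,A_3],[A_3,A_1],[A_1,A_2]\big),\qquad LB=A\times B .
$$
Then $E=|F|^2$ and $V=\frac16\langle A\times A,A\rangle$. The triple $X$ is a spin triple if and only if $F=A$. Differentiating $S_m$ along the line $A+tB$, we find that the critical points are the solutions of
\begin{equation}\label{e:EL}
LF=2F-mA,
\end{equation}
and that the second derivative at $t=0$ is
\begin{equation}\label{e:Q}
Q(B)=|LB|^2+\langle F,B\times B\rangle-2\langle LB,B\rangle+m|B|^2 .
\end{equation}

Write $\nabla_jb=[A_j,b]$ for $b\in\mathfrak g$, and set
$$
|\nabla B|^2=\sum_{j,l}|\nabla_jB_l|^2,\qquad\dv B=\sum_j\nabla_jB_j .
$$

\begin{lemma}\label{l:weitz}
For all $A,B\in\mathfrak g^3$ we have $|LB|^2\leq2|\nabla B|^2$ and
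$$
\langle F,B\times B\rangle=|LB|^2+|\dv B|^2-|\nabla B|^2 .
$$
\end{lemma}

\begin{proof}
By definition,
$$
|LB|^2=\sum_{j<l}|\nabla_jB_l-\nabla_lB_j|^2
=|\nabla B|^2-\sum_{j,l}\langle\nabla_jB_l,\nabla_lB_j\rangle .
$$
The first equality gives $|LB|^2\leq2|\nabla B|^2$. Each $\nabla_j$ is skew-symmetric, and $\nabla_j\nabla_lb-\nabla_l\nabla_jb=[[A_j,A_l],b]$ by the Jacobi identity. Therefore
\begin{align*}
\langle\nabla_jB_l,\nabla_lB_j\rangle&=-\langle B_l,\nabla_j\nabla_lB_j\rangle\\
&=\langle\nabla_lB_l,\nabla_jB_j\rangle-\big\langle[A_j,A_l],[B_j,B_l]\big\rangle .
\end{align*}
The sum of the last expression over $j$ and $l$ is $|\dv B|^2-\langle F,B\times B\rangle$, which proves the identity.
\end{proof}

\subsection{Stable Critical Points}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $\mu=2-2\alpha$, so that $m=\alpha\mu$. We test stability with
$$
B=\alpha A-F .
$$
Clearly $\dv A=0$, and $\dv F=0$ by the Jacobi identity. Hence $\dv B=0$. From $LA=2F$ and \eqref{e:EL},
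$$
LB=2\alpha F-2F+mA=\mu B .
$$
Substituting Lemma \ref{l:weitz} into \eqref{e:Q}, we get
\begin{equation}\label{e:QB}
\begin{aligned}
0\leq Q(B)&=(2\mu^2-2\mu+m)|B|^2-|\nabla B|^2\\
&=\mu(2-3\alpha)|B|^2-|\nabla B|^2 .
\end{aligned}
\end{equation}

Suppose first that $0<m<1/2$. Then $1/2<\alpha<1$ and $\mu>0$. Lemma \ref{l:weitz} gives $|\nabla B|^2\geq\frac12\mu^2|B|^2=\mu(1-\alpha)|B|^2$. Thus \eqref{e:QB} implies
$$
0\leq\mu(1-2\alpha)|B|^2,
$$
and so $B=0$. This means that $F=\alpha A$, that is, $X/\alpha$ is a spin triple.

Now let $m=0$. Then $\alpha=1$ and $\mu=0$, and \eqref{e:QB} gives $[A_j,B_l]=0$ for all $j,l$. So each $B_l$ commutes with the components of $F$ as well, and therefore with those of $B=A-F$. It follows that
$$
[F_1,F_2]=[A_1-B_1,A_2-B_2]=[A_1,A_2]=F_3,
$$
and likewise for the cyclic permutations. The triples $J=iF$ and $Y=iB$ have the stated properties.
\end{proof}

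\subsection{The Ground State}

Let $J$ be a spin triple of size $N$ whose irreducible summands have sizes $N_1,\dots,N_r$. The three traces $\Tr J_j^2$ have the common value
\begin{equation}\label{e:kappa}
\kappa(J)=\frac1{12}\Big(\sum_{l=1}^rN_l^3-N\Big)\leq\tau_N,
\end{equation}
with equality if and only if $r=1$.

\begin{proof}[Proof of Theorem \ref{t:ground}]
By Theorem \ref{t:iso} and the inequality $\|\cdot\|_1\leq\sqrt N\|\cdot\|_2$, we have $|V|\leq C(NE)^{3/4}$. So $S_0=\frac12E-2V$ is bounded below. For $m>0$ the function $S_m$ therefore tends to infinity with $|A|$, and it attains its minimum.

Let $0<m<4/9$, so that $2/3<\alpha<1$. A minimizer is a stable critical point. By Theorem \ref{t:stable} it has the form $\alpha J$ with $J$ a spin triple. For every spin triple, the identity $m=2\alpha(1-\alpha)$ gives
$$
S_m(\alpha J)=\big(\tfrac32\alpha^4-2\alpha^3+\tfrac32m\alpha^2\big)\kappa(J)
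=-\tfrac12\alpha^3(3\alpha-2)\,\kappa(J).
$$
Together with \eqref{e:kappa}, this proves the theorem for $m>0$.

For a fixed triple $X$, let $m\to0$ in the lower bound just obtained. We get $S_0(X)\geq-\tau_N/2$. Equality holds for the fuzzy sphere, and adding multiples of the identity changes neither $E$ nor $V$.

Conversely, let $X$ minimize $S_0$, and write $X=J+Y$ as in Theorem \ref{t:stable}(ii). Then $E(X)=3\kappa(J)$. Pairing \eqref{e:EL} with $A$ gives $2E(X)=6V(X)$. Hence $S_0(X)=-\kappa(J)/2$. By \eqref{e:kappa}, $J$ is irreducible, and by Schur's lemma each $Y_j$ is scalar.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
We may assume that $V(X)\neq0$, so that none of the commutators vanishes. Multiplying the $X_j$ by nonzero real numbers, we arrange that $V(X)>0$ and that each commutator has squared Hilbert--Schmidt norm $\tau_N$. The asserted inequality then reads $V(X)\leq\tau_N$. This follows from
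$$
\tfrac32\tau_N-2V(X)=S_0(X)\geq-\tfrac12\tau_N .
$$
If equality holds, the rescaled triple minimizes $S_0$, and Theorem \ref{t:ground} gives the stated form. Conversely, for $X_j=t_jJ_j+c_jI$ both sides equal $(t_1t_2t_3)^2\tau_N^2$.
\end{proof}

\begin{remark}
The model in \cite{My} has nine matrices. The quartic term contains all their commutators, while the cubic term involves only $X_1,X_2,X_3$. The additional terms are nonnegative, so the minimum is still $-\tau_N/2$. At a minimizer, $X_4,\dots,X_9$ commute with an irreducible spin triple and hence are scalar.
\end{remark}

\section{The Wente Inequality: Proof of Theorem \ref{t:wente}}\label{s:wente}

Let $\Gamma_j=(1-P)b_jP$. Then $[b_j,P]=\Gamma_j-\Gamma_j^*$ and $\|[b_j,P]\|_2^2=2\|\Gamma_j\|_2^2$. We have $T_jT_l=Pb_jb_lP-\Gamma_j^*\Gamma_l$. Since $b_j$ and $b_l$ commute,
$$
\|[T_j,T_l]\|_1=\|\Gamma_l^*\Gamma_j-\Gamma_j^*\Gamma_l\|_1\leq\|[b_j,P]\|_2\,\|[b_l,P]\|_2 .
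$$
Corollary \ref{c:LW}, applied on the range of $P$, gives the first assertion.

For the second, let $\sigma$ be normalized area measure on $S^2$, and let $z$ be a stereographic coordinate. The Berezin--Toeplitz quantization of size $N$ uses the projection $P$ onto the functions $f(z)(1+|z|^2)^{-(N-1)/2}$, where $f$ is a polynomial of degree less than $N$. Its kernel is
$$
P(z,z')=\frac{N(1+z\overline{z'})^{N-1}}{\big((1+|z|^2)(1+|z'|^2)\big)^{(N-1)/2}} .
$$
Let $d$ be the spherical distance between the two points, and put $v=\sin^2(d/2)$. Then $|P(z,z')|^2=N^2(1-v)^{N-1}$ and $d^2\leq\pi^2v$. Under $\sigma\otimes\sigma$, the variable $v$ is uniformly distributed on $[0,1]$.

Let $b$ be smooth. The mean of $|b(z)-b(z')|^2$ over the pairs at distance $d$ is at most $d^2\|\nabla b\|_{L^2(\sigma)}^2$. To see this, integrate along the geodesic joining the two points, apply the Cauchy--Schwarz inequality, and use rotation invariance. Therefore
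\begin{align*}
\|[b,P]\|_2^2&=\iint|b(z)-b(z')|^2\,|P(z,z')|^2\,d\sigma(z)\,d\sigma(z')\\
&\leq\pi^2\|\nabla b\|_{L^2(\sigma)}^2\,N^2\int_0^1v(1-v)^{N-1}\,dv
\leq\pi^2\|\nabla b\|_{L^2(\sigma)}^2 .
\end{align*}
This completes the proof. \qed

\end{document}
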